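\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newcommand{\bK}{\mathbf K}
\newcommand{\sm}{\mathfrak s}
\newcommand{\oo}{\mathfrak o}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\PP}{\mathbb P}
\newcommand{\Kb}{\overline K}
\newcommand{\kb}{\overline k}
\newcommand{\pa}[1]{\medskip\noindent #1\ }
\newcommand{\claim}{\smallskip\noindent{\bf Claim:} }
\newcommand{\pf}{\smallskip\noindent{\bf Proof:} }

\begin{document}

\title{Integral points and isotriviality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lang--Vojta conjecture predicts that integral points are not dense on the complement of $n+1$ transversal hypersurfaces in $\PP^n$ of total degree at least $n+2$. This is known over function fields of characteristic zero and is open over number fields. We prove it over global function fields, for all non-isotrivial configurations in a Zariski open set, when the characteristic is odd and divides none of the degrees. For a conic and two lines, we show that integral points are potentially dense exactly when the configuration is isotrivial. Both results follow from a theorem on ramified covers of tori which holds in every positive characteristic.
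\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Integral points in finite characteristic}

\pa{0.0} Let $K$ be a function field in one variable with finite constant field $k$ of characteristic $p$, and let $n\ge2$. A set of $K$-points of an affine variety is \emph{integral} if, for each regular function, the poles of its values on the set lie in a finite set of places. Integral points are \emph{potentially dense} if some integral set over a finite extension of $K$ is Zariski dense.

For forms $F=(F_0,\dots,F_n)$ in $x_0,\dots,x_n$, of positive degrees $d_0,\dots,d_n$, put $X_F=\PP^n\setminus\{F_0\cdots F_n=0\}$. Call $F$ \emph{isotrivial} if a linear change of variables and a rescaling of each $F_i$, over $\Kb$, bring all coefficients into $\kb$. If the hypersurfaces are transversal and $\sum d_i\ge n+2$, then $X_F$ is of log general type, and the Lang--Vojta conjecture says that integral points should not be dense. In characteristic $p$, isotrivial $F$ have to be set aside, because Frobenius makes new integral points from old ones.

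\pa{0.1} With $n+2$ or more hypersurfaces, the question is one about subvarieties of tori, for which we have the Mordell--Lang theorems of [AV], [H], [MS]. See [SW] for hyperplanes. With $n+1$ hypersurfaces, $X_F$ is a ramified cover of a whole torus, and these theorems do not apply. Over number fields the case of three plane curves is open (see [HLX, 5.3]).

Over function fields of characteristic zero, Corvaja and Zannier [CZ1], [CZ2] treated a conic and two lines, and then covers of $\Gm^2$, with constant coefficients. Turchet [T] and Capuano and Turchet [CT] allowed non-constant coefficients, and Guo, Nguyen, Sun and Wang [GNSW] treated all $n$. These proofs rest on bounds for greatest common divisors of polynomials in $S$-units. Such bounds are false in characteristic $p$ [Si], although restricted versions survive [CZ3]. Lang's conjecture on rational points also has non-isotrivial counterexamples there [G]. As far as we know, even the case of a conic and two lines has remained open in characteristic $p$.

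\begin{thm}
Suppose that $\sum d_i\ge n+2$ and $p\nmid 2d_0\cdots d_n$. The space of tuples of forms of these degrees has a dense Zariski open subset $\mathcal U$, defined over $\kb$, with the following property. If $F\in\mathcal U(\Kb)$ is not isotrivial, then integral points on $X_F$ are not potentially dense.
\end{thm}

\begin{thm}
Let $p$ be odd, and let $X$ be the complement in $\PP^2_K$ of a smooth conic and two lines, with normal crossings. Integral points on $X$ are potentially dense if and only if the configuration is isotrivial.
\end{thm}

\pa{0.2} Let $G=\Gm^n$. Subvarieties of $G$ are closed and irreducible. One defined over $\Kb$ is \emph{constant} if it is defined over $\kb$, and \emph{isotrivial} if it is a translate of a constant one. A hypersurface $D$ is \emph{swept} by a curve $A\subset G$ if it is the closure of the product $AW$ for some subvariety $W$. Equivalently, over some extension field, a translate of $A$ lies in $D$ and passes through a generic point of $D$. The \emph{branch components} of a finite separable map $\pi:X\to G$ are the images of the prime divisors along which $\pi$ is not \'etale.

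\begin{thm}
Let $p$ be arbitrary, and let $\pi:X\to G$ be a finite, separable, surjective morphism over $K$, with $X$ geometrically integral and geometrically normal. Assume that one of the following holds over $\Kb$:
\begin{itemize}
\item[(a)] $\pi$ is Galois;
\item[(b)] the divisor class group of $X$ is torsion;
\item[(c)] the Galois closure of $\pi$ has degree prime to $p$ (for instance, $\deg\pi<p$).
\end{itemize}
Suppose that some branch component $D$ over $\Kb$ is neither isotrivial nor swept by a constant curve. Then, for every finitely generated group $\Gamma\subset G(K)$, the set of $P\in X(K)$ with $\pi(P)\in\Gamma$ is not Zariski dense in $X$.
\end{thm}

For $n=2$, a curve swept by $A$ is a translate of $A$, so the hypothesis on $D$ is just that it is not isotrivial. For general $n$, neither condition on $D$ can be dropped (see 6.0).

\pa{0.3} As in [CZ1], we differentiate to show that the points meet the ramification divisor only along a set of codimension two. We can bound the number of places where this happens, but not the multiplicities, so no contradiction follows yet. Instead, the bound gives a function of unusually small height with a pole above $D$ (3.2 and Section 4). The level sets of such a function contain translates of constant curves, and in the limit so does $D$ (3.0 and 3.1).

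\section{Derivatives and small functions}

\pa{1.0} In Sections 1--4 we suppose that the set in Theorem 3 is dense. Enlarge $K$ so that the Galois closure of $\pi$ with its automorphisms, the branch components, and the prime divisors above them are all defined over $K$. Let $f\in K[G]$ be an irreducible equation of $D$, and let $R\subset X$ be a ramified prime divisor above $D$.

Since $K[X]$ is countable, our set contains a sequence $P_\nu$ such that each non-zero element of $K[X]$ vanishes at only finitely many $P_\nu$. Fix a non-principal ultrafilter on the indices, and let $\bK$ be the corresponding ultrapower of $K$. Evaluation at the $P_\nu$ embeds $L=K(X)$ in $\bK$. We identify $x\in\bK$ with a sequence $x_\nu\in K$ representing it. Statements about its heights and valuations are meant for almost all $\nu$, and limits are taken along the ultrafilter.

Let $u=(u_1,\dots,u_n)\in G(L)$ be given by the coordinates of $G$, so that $K[G]=K[u^{\pm1}]$. Elements of $K[X]$ are integral over $K[G]$. So the values of each one have their poles in a finite set of places independent of $\nu$.

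\pa{1.1} For $x\in K$ let $h(x)$ be the degree of its divisor of poles. There are only finitely many elements of bounded height. Hence an element of $\bK$ of bounded height lies in $K$, and $H=\max_j h(u_j)$ tends to infinity. Call $x\in\bK$ \emph{small} if $h(x)=o(H)$. The small elements form a field $\sm\supset K$.

The height of a root of a monic polynomial is at most the sum of the heights of the coefficients. Therefore $\sm$ is algebraically closed in $\bK$, and every element of $L$ has height $O(H)$. Some $u_j$ is not small, so $u$ is not algebraic over $\sm$.

\pa{1.2} Fix a separating element $t\in K$, and let $\partial_i$ be the Hasse derivatives with respect to $t$. Recall that $T(x)=\sum_i\partial_i(x)\tau^i$ defines a ring homomorphism, and that $\partial_i\partial_j=\binom{i+j}{i}\partial_{i+j}$. The kernel of $\partial_1$ is $K^p$, and $\partial_i$ is $K^q$-linear when $q>i$ is a power of $p$.

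Let $S$ be a finite set of places, containing the poles of $t$ and the zeros of $dt$, such that the points of $\Gamma$ have $S$-unit coordinates. For $v\notin S$, the $\partial_i$ preserve $v$-integrality and compute Taylor coefficients at $v$. In particular,
\begin{equation}\label{taylor}
v(\partial_ix)>0\ \text{ for }0\le i<l\quad\Longrightarrow\quad v(x)\ge l.
\end{equation}
We also have $v(\partial_ix)\ge v(x)-i$ for $v\notin S$. For $v\in S$, expressing $\partial_i$ by derivatives with respect to a uniformizer gives $v(\partial_ix)\ge v(x)-c_i$, with $c_i$ independent of $x$.

Places will always be counted with their degrees. If $n(x)$ counts the zeros and poles of $x\ne0$ outside $S$, without multiplicity, it follows that
\begin{equation}\label{logder}
h(\partial_ix/x)\le i\,n(x)+O(1).
\end{equation}

\pa{1.3} The $\partial_i$ act on $\bK$ termwise. By (\ref{logder}) and 1.1, we have $\partial_i(u^m)\in Ku^m$ for all $m\in\mathbb Z^n$. So the $\partial_i$ preserve $K[G]$, and do not enlarge the support of a Laurent polynomial. They also preserve $L$, by implicit differentiation, because $L/K(u)$ is separable.

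Call a non-zero $\phi\in K[G]$ \emph{horizontal} if $\partial_i\phi\in K\phi$ for all $i$. By comparison of supports, this is the same as asking that $\phi$ divide every $\partial_i\phi$.

\claim There is a point $\gamma$ of $G$, separable over $K$, such that for every horizontal $\phi$ the Laurent polynomial $\phi(\gamma w)$ in $w$ is a scalar multiple of one with coefficients in $k$. In particular, $f$ is not horizontal.

\pf Let $\mathbf C\subset\bK$ be the field of elements killed by all $\partial_i$ with $i>0$. Then $\mathbf C\cap K=k$. Let $M$ be the group of $m\in\mathbb Z^n$ for which $u^m\in\mathbf C^\times x_m$ with some $x_m\in K^\times$. The map $m\mapsto x_m$ is a homomorphism $M\to K^\times/k^\times$.

If $pm\in M$, then $\partial_1x_{pm}=0$, so $x_{pm}=y^p$ with $y\in K$. Then $(u^m/y)^p\in\mathbf C$, whence $u^m/y\in\mathbf C$ and $m\in M$. Thus $\mathbb Z^n/M$ has no $p$-torsion, and we can choose $\gamma$ separable over $K$ with $\gamma^m\in k^\times x_m$ for all $m\in M$.

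If $\phi=\sum c_mu^m$ is horizontal, then $T(z)/z$ is the same for all its non-zero terms $z$. So the ratio of two terms lies in $\mathbf C$. This says that $m-m'\in M$ and $x_{m-m'}\in k^\times c_{m'}/c_m$, and hence that $c_m\gamma^m/(c_{m'}\gamma^{m'})\in k$. The last assertion follows because $D$ is not isotrivial. \qed

\section{Places on the ramification divisor}

\pa{2.0} For a non-zero ideal $\mathfrak a\subset K[X]$, choose generators, and let $N(\mathfrak a)$ count the places at which all their values at $P_\nu$ vanish. Multiplicities are ignored. By 1.0, any given element of $\mathfrak a$ vanishes at these places, apart from a fixed finite set. So $N(\mathfrak a)$ is independent of the generators up to $O(1)$.

The next proof uses an auxiliary polynomial vanishing on jets, a device taken from Nevanlinna theory [NWY].

\claim If $\mathfrak a$ defines a set of codimension at least two, then $N(\mathfrak a)=o(H)$.

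\pf Put $\mathfrak b=\mathfrak a\cap K[G]$, so that $\dim K[G]/\mathfrak b\le n-2$. Let $V_b$ be the space of polynomials of degree at most $b\ge1$ in each $u_j$. It has dimension $(b+1)^n$ over $K$. Its image $\overline V_b$ in $K[G]/\mathfrak b$ has dimension at most $cb^{n-2}$, with $c>0$ independent of $b$.

Put $l=\lfloor b^2/c\rfloor$ and take a power $q>l$ of $p$. The map
$$V_b\to(\overline V_b)^l,\qquad \phi\mapsto(\partial_i\phi)_{0\le i<l},$$
is $K^q$-linear. As $[K:K^q]$ is finite, counting dimensions gives a non-zero $\phi$ in its kernel. By (\ref{taylor}), $\phi(u)$ vanishes to order at least $l$ at the places counted by $N(\mathfrak a)$, outside a fixed finite set. Hence
$$lN(\mathfrak a)\le h(\phi(u))+O(1)\le nbH+O(1).$$
So $\lim N(\mathfrak a)/H\le nb/l$, which tends to $0$ as $b$ grows. \qed

\pa{2.1} The following holds for wild as well as tame ramification.

\claim Let $R'\subset X$ be a ramified prime divisor, with ideal $\mathfrak p$. If the irreducible equation $f'$ of $D'=\pi(R')$ is not horizontal, then $N(\mathfrak p)=o(H)$.

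\pf Write $\mathcal O_{D'}\subset\mathcal O_{R'}$ for the two discrete valuation rings. We first show that $\partial_iz\notin\mathcal O_{R'}$ for some $i$ and some $z\in K[X]$.

Otherwise $T$ maps $\mathcal O_{R'}$ into $\mathcal O_{R'}[[\tau]]$. For each $l$, its $\tau$-linear extension is then an automorphism of $\mathcal O_{R'}[\tau]/(\tau^l)$, which restricts to an automorphism of $\mathcal O_{D'}[\tau]/(\tau^l)$. So it preserves the annihilator of the relative differentials of these two rings. That annihilator is generated by $\mathfrak d=\operatorname{Ann}\Omega^1_{\mathcal O_{R'}/\mathcal O_{D'}}$. Thus $\mathfrak d$ is stable under every $\partial_i$.

Now $\mathfrak d\ne0$ because $\pi$ is separable, and $\mathfrak d\neq(1)$ because $R'$ is ramified. Hence $\mathfrak d$ contains a power of $f'$, and the same power of $T(f')$ is zero modulo $f'$. Since $(\mathcal O_{D'}/f')[[\tau]]$ is a domain, $f'$ is horizontal. This is a contradiction.

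So we can write $y=x\,\partial_iz$ with $z\in K[X]$, $x\in\mathfrak p$ and $y\in K[X]\setminus\mathfrak p$. Outside a fixed finite set of places, the values of $z$ are integral, and so are their derivatives. There $y$ vanishes wherever $x$ does. Therefore $N(\mathfrak p)\le N(\mathfrak p+(y))+O(1)$, and 2.0 applies. \qed

\section{Small functions and constant curves}

\pa{3.0} Let $\Omega$ be an algebraic closure of $\bK$. We apply to equations with small coefficients the usual method for unit equations in characteristic $p$: extract $p$-th roots as long as possible, and then differentiate (see [Ma], [V]).

\claim Let $\Phi$ be a non-zero Laurent polynomial over $\sm$ with $\Phi(u)=0$. There are a constant curve $A$ and a point $\beta\in G(\Omega)$ with $u\in\beta A\subset\{\Phi=0\}$.

\pf Write $\Phi$ as a sum of finitely many $\sm$-linear relations among the monomials $u^m$, each of minimal support. Divide each relation by one of its terms, so that it reads
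$$\sum_{m\in I}z_m=0,\qquad z_m=c_mu^m,\quad c_m\in\sm^\times,\quad 0\in I,\quad z_0=1.$$
If the exponents in all these relations do not span $\mathbb Q^n$, take $\beta=u$, and let $A$ be a one-dimensional subtorus on which these monomials are trivial. So assume that they span.

Consider one relation. If its $z_m$ all lie in $k$, let $q=q_\nu$ be a power of $p$ between $H$ and $pH$. If not, let $q=q_\nu$ be the largest power of $p$ such that every $z_m$ is a $q$-th power, say $z_m=y_m^q$. Differentiating $\sum y_m=0$ and raising to the power $q$ gives
$$\sum_{m\in I}(\partial_1y_m/y_m)^q\,z_m=0.$$
The term $m=0$ has disappeared, but by maximality of $q$ some term remains. A zero or pole of $y_m$ outside $S$ is a zero or pole of $c_m$ of order at least $q$. So (\ref{logder}) gives
$$h\big((\partial_1y_m/y_m)^q\big)\le 2h(c_m)+O(q).$$
If $q=o(H)$, we have a shorter relation over $\sm$, which is impossible. Hence $q\ge\epsilon H$ for some $\epsilon>0$.

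Now let $q$ be the least of the powers attached to our relations. Every $z_m$ has height $O(H)$, so it is the $q$-th power of an element of bounded height, that is, of an element of $K$. Thus all the $z_m$ lie in the image of the field embedding $K\to\bK$, $x\mapsto(x^{q_\nu})_\nu$. This image has transcendence degree one over $\mathbb F_p$.

Choose $n$ terms $z_m$ with linearly independent exponents, and choose $\beta$, algebraic over $\sm$, with $\beta^m=c_m^{-1}$ for these terms. Then $(u/\beta)^m=z_m$ for them, so $u/\beta$ has transcendence degree at most one over $\kb$. It is not algebraic over $\sm$, by 1.1. So its locus over $\kb$ is a curve $A$, and $u$ is a generic point of $\beta A$ over the algebraic closure of $\sm$. Hence $\Phi$ vanishes on $\beta A$. \qed

\pa{3.1} We need a standard fact on specialization [Mu, II.8]. Let $\oo$ be a valuation ring of an algebraically closed field, and let $V$ be a subvariety of $G$ over that field. Then the reductions of the points of $V\cap G(\oo)$ form a closed set, all of whose components have dimension $\dim V$.

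\claim No small element of $L$ has a pole along $R$.

\pf Suppose that $\rho$ is such an element. Take a relation $\sum_{i=0}^e a_i(u)\rho^{-i}=0$, where the $a_i$ are Laurent polynomials over $K$ and $a_0\ne0$. Extend the valuation of $R$ to $\Omega$, with valuation ring $\oo\supset\Kb$. Then $u$ reduces to a generic point $\bar u$ of $D$. The polynomial $\Phi=\sum\rho^{-i}a_i$ has small coefficients and reduces to $a_0$.

Take $\beta A$ as in 3.0. Its reduction has a component $A'$ which is a curve through $\bar u$, and which lies in $\{a_0=0\}$. The only component of $\{a_0=0\}$ through $\bar u$ is $D$, so $A'\subset D$. It is enough to show that $A'$ is a translate of a constant curve, since then $D$ is swept by that curve, contrary to hypothesis.

If $\beta\in G(\oo)$, then $A'=\bar\beta A$. Suppose that $\beta\notin G(\oo)$, and let $y=\beta a\in G(\oo)$ with $a\in A(\Omega)$. Then $a\notin G(\oo)$. So $a$ is a generic point of $A$ over $\kb$, and the valuation induces one of the finitely many places of $\kb(A)$ at which the coordinates have a non-zero vector of orders $\lambda\in\mathbb Z^n$. For $m$ orthogonal to $\lambda$, the reduction of $a^m$ is the value of that monomial at the place. Hence $\bar y^m$ depends only on the place. So the reduction of $\beta A$ lies in finitely many cosets of one-dimensional subtori, and $A'$ is such a coset. \qed

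\pa{3.2} {\bf Proof of Theorem 3 in cases (a) and (b):} There is an $r\in K[X]$ which vanishes on $R$, and whose zero divisor consists of ramified divisors above $D$. In case (a) take $r=f$. In case (b) take an equation for a multiple of $R$, which we may assume was made rational over $K$ in 1.0.

By 1.3 and 2.1 we have $n(r)=o(H)$. So every $\partial_ir/r$ is small, by (\ref{logder}). By 3.1 none of them has a pole along $R$, so every $\partial_ir$ vanishes on $R$.

Let $r^e+b_1r^{e-1}+\dots+b_e=0$ be the minimal equation of $r$ over $K(G)$. Its coefficients lie in $K[G]$. The coefficient $b_e$ is a norm of $r$ up to sign, so it is a unit times a positive power of $f$. Apply $T$ to the equation and reduce along $R$. We get $T(b_e)\equiv0$, and hence $T(f)\equiv0$, modulo $f$. So $f$ is horizontal, contradicting 1.3. \qed

\section{Covers of order prime to $p$}

\pa{4.0} Assume (c). A function $r$ as in 3.2 need not exist, and we shall contradict 3.1 by means of a Wronskian.

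Let $\Psi$ be the product of those irreducible equations of branch components which are not horizontal. The $K$-span of the $\partial_i\Psi$, $i\ge0$, is finite-dimensional and stable under the $\partial_i$. Its elements of minimal support span it, and they are horizontal because the $\partial_i$ do not enlarge supports. Choose a basis $g_0,\dots,g_s$ among them. Each $g_l$ is a $K$-linear combination of finitely many $\partial_i\Psi$. So 1.2 gives
\begin{equation}\label{mult}
v(\Psi(u))-\min_l v(g_l(u))\le c\qquad\text{for all places }v,
\end{equation}
with $c$ independent of $v$ and $\nu$.

Replace $K$ by the separable extension $K(\gamma)$ of 1.3. The estimates (\ref{mult}) and 2.1 persist, with other constants. Put $w=u/\gamma$. After rescaling, the $g_l$ and the horizontal equations of branch components all lie in $k[w^{\pm1}]$.

\pa{4.1} Let $E$ be the algebraic closure of $k(w)$ in $L$. Then $L$ is a function field in one variable over $E$, separable over $E(t)$. Let $\delta_i$ be the Hasse derivatives of $L/E$ with respect to $t$. These need not agree with the $\partial_i$.

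Since $D$ is not isotrivial, no non-zero element of $k[w^{\pm1}]$ vanishes on it. So $R$ is a place of $L/E$. It lies over an irreducible polynomial
$$\mu(t)=t^d+b_1t^{d-1}+\dots+b_d\in E[t].$$
We shall prove that the $b_i$ are small. Then $1/\mu(t)$ contradicts 3.1, and Theorem 3 follows.

Choose a normal projective $k$-variety $B$ with function field $E$, on which $(1:w_1:\dots:w_n)$, $g=(g_0:\dots:g_s)$ and $b=(1:b_1:\dots:b_d)$ are morphisms. Let $\varpi:Y\to\PP^1\times B$ be the normalization in $L$, where $t$ is the coordinate on $\PP^1$. The places of $L/E$ are the prime divisors of $Y$ which dominate $B$. Let $\mathcal R\subset Y$ be the union of those which are ramified divisors of $X$ above $\{\Psi=0\}$. It contains the divisor $R_Y$ given by $R$.

\claim There is a non-zero $\theta\in k[t]$ such that the $\delta_i$ preserve the local ring of every prime divisor of $Y$ not contained in
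$$Z=\mathcal R\cup\{\theta(t)=0\}\cup\{t=\infty\}.$$

\pf At a place of $L/E$ where $t$ is finite and $L/E(t)$ is unramified, the $\delta_i$ preserve the local ring. There are finitely many ramified places, and a suitable $\theta$ takes care of those which are non-trivial on $K$. One which is trivial on $K$ is a ramified divisor of $X$. Its image in $G$ lies in no hypersurface with an equation in $k[w^{\pm1}]$. So its equation is not horizontal, and the place belongs to $\mathcal R$.

A prime divisor of $Y$ which does not dominate $B$ lies over the Gauss valuation of $E(t)$ attached to a prime divisor of $B$. There $KE/E(t)$ is unramified, and $L/KE$ is tame by (c). So the valuation ring is induced from an unramified extension of the Gauss valuation ring with a prime-to-$p$ root of a uniformizer in $E$ adjoined. The $\delta_i$ preserve the Gauss valuation ring, treat this root as a constant, and extend to unramified extensions. \qed

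\pa{4.2} Fix $j\ge1$, and put $\mathcal M=\varpi_*\mathcal O_Y(jR_Y)$. This sheaf is reflexive, so over the smooth locus it is locally free outside codimension three. Hence it is locally free on $\PP^1\times B^\circ$, for some smooth open $B^\circ\subset B$ whose complement has codimension at least two. We have $\operatorname{Pic}(\PP^1\times B^\circ)=\mathbb Z\oplus\operatorname{Cl}(B)$ and
$$c_1(\mathcal M)=c_1(\varpi_*\mathcal O_Y)+j\,\varpi_*R_Y.$$

Let $\mathcal B=b^*\mathcal O(1)$. The divisor $\varpi(R_Y)$ is the zero divisor of the section $\mu$ of $\mathcal O(d)\boxtimes\mathcal B$. So the $\operatorname{Cl}(B)$-component of $c_1(\mathcal M)$ is $\kappa+je\mathcal B$, where $e\ge1$ and the class $\kappa$ do not depend on $j$. For large $m$, the direct image $\mathcal H_m$ of $\mathcal M(m)$ on $B^\circ$ is a non-zero vector bundle, and $\mathcal H_{m+1}/\mathcal H_m$ is the restriction of $\mathcal M$ to $t=\infty$. Therefore
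$$c_1(\mathcal H_m)=\kappa_j+m(\kappa+je\mathcal B),$$
with $\kappa_j$ independent of $m$.

Fix an ample class $\mathcal A$ on $B$, independent of $j$, such that $\mathcal A+\kappa$ is effective. Fix $m$ so large that $m\mathcal A+\kappa_j$ is also effective. Put $\mathcal N=2m\mathcal A-mj\mathcal B$. Then $\det\mathcal H_m\otimes\mathcal N$ has a non-zero section on $B^\circ$.

The generic fibre of $\mathcal H_m$ is an $E$-subspace of $L$, with a basis $y_1,\dots,y_a$, say. The field of constants of the $\delta_i$ is $E$. So by the Wronskian criterion (see [SV]) there are $i_1,\dots,i_a$ with $\det(\delta_{i_\alpha}y_\beta)\ne0$. This determinant defines an injective $E$-linear map from the generic fibre of $\det\mathcal H_m$ to $L$. Apply it to our section. We obtain a non-zero rational section $\omega$ of the pullback of $\mathcal N$ to $Y$. Local sections of $\mathcal H_m$ have poles only on $R_Y$ and at $t=\infty$. So, by 4.1, the poles of $\omega$ lie in $Z$.

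\pa{4.3} Write $\Psi=\sum a_lg_l$ with $a_l\in K$. Replace $\theta$ by a multiple, so that the $\theta a_l$ are integral over $k[t]$. For large $M$, the function $\theta^2\Psi$ gives a regular section of $g^*\mathcal O(1)\otimes t^*\mathcal O(M)$ on $Y$, whose zero divisor $\Delta$ contains $Z$. As $Y$ is normal, the poles of $\omega$ are bounded by a multiple of the Cartier divisor $\Delta$.

Let $C$ be the smooth projective curve with function field $K$. The embedding $L\subset\bK$ gives morphisms $\sigma=\sigma_\nu:C\to Y$. By (\ref{mult}), the multiplicities of $\sigma^*\Delta$ are bounded independently of the place and of $\nu$. Hence so are the orders of the poles of $\sigma^*\omega$.

Outside a fixed finite set, these poles occur at places $v$ with $\sigma(v)\in\mathcal R$. Such places are counted by the numbers $N(\mathfrak p)$ of 2.1. Indeed, generators of $\mathfrak p$ are regular on the part of $Y$ where the $w_i$ are units and $t$ avoids a suitable finite set, and there they vanish on the corresponding component of $\mathcal R$. So the divisor of poles of $\sigma^*\omega$ has degree $o(H)$, and
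$$mj\deg\sigma^*\mathcal B\le2m\deg\sigma^*\mathcal A+o(H).$$

By 1.1, $\deg\sigma^*\mathcal A\le c'H$, with $c'$ independent of $j$. Also $h(b_i)\le\deg\sigma^*\mathcal B$. Hence $\lim h(b_i)/H\le2c'/j$ for every $j$, and the $b_i$ are small. This completes the proof of Theorem 3. \qed

\section{Complements of hypersurfaces}

\pa{5.0} {\bf Proof of Theorem 2:} After extending $K$, we may take the lines to be $x_1x_2=0$ and the conic to be $x_0^2=x_1^2+bx_1x_2+x_2^2$, with $b^2\ne4$. The number $b^2$ is a projective invariant, so the configuration is isotrivial exactly when $b\in\kb$. With $y=x_0/x_1$ and $u_1=x_2/x_1$, the surface $X$ becomes the double cover
$$y^2=1+bu_1+u_1^2+u_2$$
of $\Gm^2$. An integral set maps into a finitely generated group. If $b\notin\kb$, the branch curve is not isotrivial, and Theorem 3 applies.

Let $b\in\kb$. A general tangent line of the conic meets the boundary in just three points. So there is a dominant morphism $C_0\times(\PP^1\setminus\{0,1,\infty\})\to X$ over a finite field, where $C_0$ is an affine open subset of the conic. Over a finite extension of $K$ each factor has a non-constant point, whose Frobenius orbit is an infinite integral set. The product of the two orbits has dense image in $X$. \qed

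\pa{5.1} We turn to Theorem 1, and number the forms so that $d_0\ge2$. Identify $G$ with the quotient of $\Gm^{n+1}$ by the subtorus $\{(\lambda^{d_0},\dots,\lambda^{d_n})\}$. Then $F$ induces a map $\pi_F:X_F\to G$, which is finite if the $F_i$ have no common zero in $\PP^n$. Since $p\nmid d_i$, Euler's formula shows that $\pi_F$ is \'etale exactly where $J_F=\det(\partial F_i/\partial x_j)$ does not vanish.

We shall compare a general $F$ with the tuple
$$F^0=\big((x_0^2+Q)x_1^{d_0-2},\ x_1^{d_1},\dots,x_n^{d_n}\big),$$
where $Q$ is a general quadratic form over $\kb$ in $x_1,\dots,x_n$. Here $J_{F^0}$ is a non-zero monomial, in which $x_0$ occurs to the first power.

\claim A general $F$ satisfies the following condition.
\begin{itemize}
\item[$(*)$] The $F_i$ have no common zero in $\PP^n$, the form $J_F$ is irreducible, and the restriction of $F$ to $\{J_F=0\}\subset\mathbb A^{n+1}$ has injective differential at some smooth point where $F_0\cdots F_n\ne0$.
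\end{itemize}

\pf The first part is clear. The last part holds for $F^0$ at a general point of $x_0=0$, where the kernel of $dF^0$ is spanned by $\partial/\partial x_0$. The family of hypersurfaces $J_F=0$ is smooth over the space of tuples at that point, so this part holds for general $F$.

Fix general $F_1,\dots,F_n$, and let $\xi(x)$ be the vector of signed maximal minors of their Jacobian matrix. It has no zero on the smooth curve $F_1=\dots=F_n=0$, so its zeros in $\PP^n$ have codimension at least two. As $F_0$ varies, $J_F$ moves in a linear system. This system contains $\ell(x)^{d_0-1}\ell(\xi(x))$ for every linear form $\ell$, as we see by taking $F_0=\ell^{d_0}$. When $\xi(x)\ne0$, this polynomial in $\ell$ is non-zero, and its factors determine $x\in\PP^n$ up to two choices. So the system defines a quasi-finite morphism off the zeros of $\xi$.

By Bertini's theorem [J, 6.3], the inverse image of a general hyperplane under a morphism from an irreducible variety, with image of dimension at least two, is irreducible. Hence the general $J_F$ is a power of an irreducible form. The exponent is one, because $J_{F^0}$ has a simple factor. \qed

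\smallskip
Under $(*)$, the map $\pi_F$ is finite and separable, and has a single branch component $D_F$.

\pa{5.2} We next compare the two notions of isotriviality.

\claim If $F$ satisfies $(*)$ and $D_F$ is isotrivial, then $F$ is isotrivial.

\pf After rescaling the $F_i$, the hypersurface $F(\{J_F=0\})\subset\mathbb A^{n+1}$ has an irreducible equation $\phi$ over $\kb$. Let $\Sigma$ be the set of all tuples which satisfy $(*)$ and give this same hypersurface. It is constructible, defined over $\kb$, and stable under $GL_{n+1}$.

For any $F\in\Sigma$, at a general point of $\{J_F=0\}$ the image of $dF$ is the tangent space of $\{\phi=0\}$. So $\phi\circ F$ and its differential vanish there, and $J_F^2$ divides $\phi\circ F$.

Let $\dot F$ be a tangent vector at a general point $F$ of a component of $\Sigma$. Differentiating the divisibility gives $d\phi(\dot F)\equiv0$ modulo $J_F$. Thus $\dot F$ lies in the image of $dF$ at a general point of $\{J_F=0\}$. By Cramer's rule, $(dF)^{-1}\dot F$ is a vector of polynomials, and by homogeneity they are linear forms. Hence $\dim\Sigma\le(n+1)^2$.

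Each $F\in\Sigma$ is a finite map, so its stabilizer in $GL_{n+1}$ is finite, and its orbit has dimension $(n+1)^2$. Every orbit therefore contains a dense open subset of a component of the closure of $\Sigma$. In particular, it contains a $\kb$-point. \qed

\pa{5.3} It remains to check the condition on sweeping. Let $D_Q\subset\Gm^n$ be the hypersurface $z=Q(1,x_2,\dots,x_n)$. We prove in 7.0 that, for $n\ge3$, it contains no product $AW$ with $\dim A=1$ and $\dim W=n-2$. The image of $D_Q$ under an isogeny has the same property, as we see by lifting $A$ and $W$.

\claim If $n\ge3$, then for general $F$ the hypersurface $D_F$ is not swept by any curve.

\pf The condition is constructible in $F$. Indeed, $D_F$ has bounded degree, and it is swept by a curve if its stabilizer is infinite. Suppose that the stabilizer is finite and $D_F$ is the closure of $AW$, with $1\in A$. Then $W$ is a component of $D_F\cap a^{-1}D_F$ for general $a\in A$, so it has bounded degree. In this case, being swept means that for some $W$ of dimension $n-2$ and bounded degree, the product of $W$ with $\{a:aW\subset D_F\}$ is dense in $D_F$. Chevalley's theorem now gives constructibility.

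So it suffices to treat the generic tuple $F$, over the algebraic closure of its field of definition. Choose a valuation ring $\oo$ of that field, with residue field $\kb$, for which $F$ reduces to $F^0$. Let $x^0\in X_{F^0}$ be a point with $x_0=0$. It is a smooth point of $J_{F^0}=0$, so by Hensel's lemma its lifts to $\{J_F=0\}$ are Zariski dense in that hypersurface. Hence the reduction of $D_F$ contains the closure $D^0$ of the set of all the $\pi_{F^0}(x^0)$. Setting $x_1=1$ shows that $D^0$ is the image of $D_Q$ under an isogeny. In particular, it is a component of the reduction. Choose $x^0$ so that its image lies in no other component.

Suppose that $D_F$ is the closure of $AW$, with $A$ a curve. Then $\dim W\ge n-2$. Choose a lift $x$ of $x^0$ with $\pi_F(x)\in AW$. Translating $A$ and $W$ in opposite directions, we may assume that $1\in A$ and $\pi_F(x)\in W$. Let $A^0$ and $W^0$ be components of their reductions through $1$ and $\pi_{F^0}(x^0)$. They have the same dimensions as $A$ and $W$, by the fact quoted in 3.1, and $A^0W^0\subset D^0$. This contradicts 7.0. \qed

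\pa{5.4} {\bf Proof of Theorem 1:} Let $\mathcal U$ be a dense open set on which $(*)$ holds and, if $n\ge3$, on which 5.3 holds. Let $F\in\mathcal U(\Kb)$ be non-isotrivial. By 5.2, $D_F$ is not isotrivial. It is not swept by a constant curve: this is automatic for $n=2$, and follows from 5.3 for $n\ge3$. The class group of $X_F$ is finite, and $\pi_F$ maps any integral set into a finitely generated group. Apply case (b) of Theorem 3 over each finite extension of $K$ over which $F$ is defined. \qed

\section{Remarks and questions}

\pa{6.0} Non-isotriviality of $D$ is not enough in Theorem 3. Let $p$ be odd, let $K=\mathbb F_p(t)$, and consider the double cover of $\Gm^5$ given by
$$y^2=(1+u_1+u_2+tu_1u_2)(1+u_3+u_4+u_5).$$
The first factor defines a non-isotrivial branch component, which is swept by a subtorus. Let $u_1,u_2$ be powers of $t$, and put $(u_3,u_4,u_5)=(u_1,u_2,tu_1u_2)^q$, with $q$ a power of $p$. The right side is then the $(q+1)$-th power of the first factor, so it is a square. These points are dense. Indeed, for large $q$, the monomials of a given polynomial that restrict to the same monomial in $u_1,u_2$ carry different powers of $t^q$, and $t^q$ takes infinitely many values.

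Nor is it enough that $D$ is not swept by a constant curve. Take $p$ odd, $n\ge3$, and $Q$ general over a finite field, and consider $y^2=z-Q(1,x_2,\dots,x_n)$. Its branch divisor is $D_Q$, which is swept by no curve. Here Frobenius acts on the solutions, and it carries any non-constant solution to infinitely many others. For such a constant cover, the step in 1.3 showing that $f$ is not horizontal fails on a sequence of higher and higher $p$-th powers. We have not decided whether the solutions are dense in this example. So when we said in 0.2 that non-isotriviality cannot be dropped, the precise meaning is that it is needed by the proof for $n\ge3$, and by the statement for $n=2$, where the two conditions coincide and 5.0 gives a dense example.

\pa{6.1} Theorem 1 concerns a dense open set of tuples, while the theorem of [GNSW] in characteristic zero needs only transversality. Does Theorem 1 hold for all transversal non-isotrivial tuples, and without the restriction on $p$? Does Theorem 3 hold for every separable cover? In Section 4, tameness enters only through the claim in 4.1.

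\pa{6.2} The proof does not describe the closure of the set of integral points. Can one bound its degree effectively in terms of $X$ and $\Gamma$?

\section{Graphs of quadrics}

\pa{7.0} We now prove the statement used in 5.3. Let $p$ be odd and $n\ge3$. A general quadratic form $Q=\sum_{i\le j}c_{ij}x_ix_j$ in $x_1,\dots,x_n$ has the following properties. All the $c_{ij}$ are non-zero. In the plane of any three of the variables, $Q$ defines a smooth conic. At a point of this conic on a side of the coordinate triangle, the tangent does not pass through the opposite vertex.

\claim For such a $Q$, the hypersurface $D_Q$ contains no product $AW$ with $\dim A=1$ and $\dim W=n-2$.

\pf Suppose that it does. We may assume that $1\in A$, so that $W\subset D_Q$. The image of $W$ in $\PP^{n-1}$ is dense in a hypersurface $\eta=0$, where $\eta$ is an irreducible form and not a multiple of a variable. Write the points of $A$ as $(\lambda,a)$, where $\lambda$ multiplies $z$ and $a=(1,a_2,\dots,a_n)$ multiplies $x$. Then $\eta$ divides
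\begin{equation}\label{quad}
Q(ax)-\lambda Q(x)=\sum c_{ij}(a_ia_j-\lambda)x_ix_j.
\end{equation}
Some $a_i$ is non-constant on $A$. Otherwise $a=1$, and then $\lambda=1$ as well, because $Q\neq0$ on $W$.

If $\deg\eta\ge2$, the functions $a_ia_j-\lambda$ on $A$ span a space of dimension at most one. But this space contains $a_i-1$ and $a_i^2-1$, which are independent when $a_i$ is non-constant. So $\eta$ is linear, and it involves at least two variables.

Restrict to the plane of three variables, including two which occur in $\eta$, and chosen so that the image of $A$ in this plane is still a curve. Let $\mathcal C$ be the conic $Q=0$, and let $\Lambda$ be the line $\eta=0$, which is not a side of the triangle. By (\ref{quad}), if $x\in\Lambda\cap\mathcal C$, then $ax\in\mathcal C$ for all points of $A$.

Suppose that such an $x$ has no zero coordinate. Then $Q(ax)=0$ is a smooth conic in the variable $a$, and it is the only conic containing the image of $A$. Choose $y\in\Lambda$ with $Q(y)\ne0$, and let $\langle\ ,\ \rangle$ be the bilinear form of $Q$. On $A$ we have $\langle ax,ay\rangle=\lambda\langle x,y\rangle$ and $Q(ay)=\lambda Q(y)$. So for some scalar $\kappa$,
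$$Q(y)\langle ax,ay\rangle-\langle x,y\rangle Q(ay)=\kappa\,Q(ax)$$
identically in $a$. Compare coefficients and cancel the $c_{ij}$. We get a non-trivial linear relation among the symmetric tensors $xy$, $y^2$ and $x^2$, which is impossible.

So every point of $\Lambda\cap\mathcal C$ lies on a side of the triangle, and none is a vertex. Renumbering, let $x=(x_1:x_2:0)$ be one of them. As $ax$ stays in the finite set $\mathcal C\cap\{x_3=0\}$, we have $a_1=a_2$ on $A$. A second point would lie on a different side, and would force $a_1=a_2=a_3$. Hence $\Lambda$ is tangent to $\mathcal C$ at $x$. By (\ref{quad}), $a\Lambda$ is tangent to $\mathcal C$ at $ax=x$, so $a\Lambda=\Lambda$. Since $a=(1:1:s)$ with $s$ non-constant, and $\Lambda$ is not a side, $\Lambda$ passes through $(0:0:1)$. This contradicts the choice of $Q$. \qed

\end{document}
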